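\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\TX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Exact extreme value laws for random walks]{Exact extreme value laws for random walks on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
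\maketitle

\subsection*{Abstract}
Kirsebom studied three extreme value problems for random walks: closest returns on the torus, shortest vectors of unimodular lattices, and maximal excursions on homogeneous spaces. He found the limiting distribution in the first problem under extra assumptions, and bounds along sparse subsequences in the other two. We find the exact limit for the full walk in all three problems, for every target point and with no moment condition. It is a Gumbel law with an extremal index, and the index is less than one in both non-compact settings. We then start the walk at a fixed point. For finitely supported Zariski dense walks on the torus we give a necessary and sufficient Diophantine condition on that point for the law to hold at all targets.

\section{Introduction}

Suppose that a group $G$ acts on a probability space $(\TX,m)$ and preserves $m$. Take independent elements $g_1,g_2,\dots$ of $G$ with common law $\mu$, and put
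\[
S_0=e,\qquad S_j=g_j\cdots g_1,\qquad X_j=S_jX_0 .
\]
We write $\PP_\nu$ when $X_0$ has law $\nu$ and is independent of the $g_j$, and we abbreviate $\PP=\PP_m$ and $\PP_x=\PP_{\delta_x}$. For an observable $\Delta$ on $\TX$ we ask for the limiting distribution of
\[
M_n=\max_{0\le j<n}\Delta(X_j).
\]

Kirsebom \cite{K} studied this question under $\PP$, as a refinement of logarithm laws such as those of Kleinbock and Margulis \cite{KM}. His tool was the spectral gap of the averaging operator. His theorems, recalled below, appear to be the strongest available for these walks. Exact laws for cusp excursions are known for several flows, see for instance Dolgopyat, Fayad and Liu \cite{DFL} and Marklof, Str\"ombergsson and Yu \cite{MSY}.

The obstacle met in \cite{K} is that large values come in clusters. Clustering is classically measured by the \emph{extremal index} $\theta$, see \cite{LLR,OB}. It occurs at periodic points of maps \cite{FFT} and in random dynamical systems \cite{AHV}. Our formulas for $\theta$ resemble those for affine stochastic recursions, due to de Haan, Resnick, Rootz\'en and de Vries \cite{HRRV} and to Guivarc'h and Le Page \cite{GL}. For fixed starting points we rely on the equidistribution theorems of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} and of B\'enard and He \cite{BH}, and on the expansion theorem of Bourgain and Varj\'u \cite{BV}.

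Throughout, $d\ge2$, $G_\mu$ is the group generated by $\supp\mu$, and $V_d$ is the volume of the open unit ball $D\subset\R^d$. We let $\xi$ be a uniformly distributed unit vector in $\R^d$, independent of the walk.

\subsection{Closest returns on the torus}\label{ss:torus}
Let $\TX=\T^d$ with Lebesgue measure and the Euclidean metric $\dd$, and let $G=\mathrm{Aut}(\T^d)$. As in \cite{K}, assume that $G_\mu$ acts through a non-amenable group on each non-trivial invariant factor torus. Given a target $x_0$, put $\Delta(x)=-\log\dd(x,x_0)$ and $u_n=r+\frac1d\log n$. With the convention $\sup\emptyset=0$, define
\[
\theta(x_0)=\EE\Big(1-\sup\big\{\|S_j\xi\|^{-d}: j\ge1,\ S_jx_0=x_0\big\}\Big)_+ .
\]

\begin{thm}\label{thm:torus}
For every $x_0\in\T^d$ we have $\theta(x_0)>0$ and
\[
\lim_{n\to\infty}\PP(M_n\le u_n)=\exp\big(-\theta(x_0)V_de^{-dr}\big)\qquad(r\in\R).
\]
The same limit holds under $\PP_x$ for almost every $x$.
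\end{thm}

Theorem 1.1 of \cite{K} treats almost every $x_0$, assuming that $\supp\mu$ is bounded and that $\det(g-I)\ne0$ on the semigroup it generates. (The constant is printed there as $1/V_d$, but the proof gives $V_d$.) Under that determinant condition, $\theta(x_0)=1$ for every irrational $x_0$, meaning every $x_0$ of infinite order.

Our next result identifies the good starting points. Let $R_q\subset\T^d$ be the set of points of order exactly $q$, and let $\omega(q)$ be the number of distinct primes dividing $q$.

\begin{thm}\label{thm:sharp}
Suppose that $\mu$ is finitely supported in $\SL(d,\Z)$ and that $G_\mu$ is Zariski dense in $\SL_d$. Let $x\in\T^d$ be irrational, and consider the condition
\begin{equation}\label{eq:dio}
\lim_{q\to\infty}\frac{\omega(q)}{q^d}\,\log\frac1{\dd(x,R_q)}=0 .
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{eq:dio} holds, then for every $x_0\in\T^d$ and $r\in\R$,
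\[
\lim_{n\to\infty}\PP_x(M_n\le u_n)=\PP_x(X_j\ne x_0\text{ for all }j\ge0)\,\exp\big(-\theta(x_0)V_de^{-dr}\big).
\]
\item[(b)] If \eqref{eq:dio} fails, then for some $r$ and a residual set of $x_0$ we have
\[
\limsup_{n\to\infty}\PP_x(M_n\le u_n)=1.
\]
\end{enumerate}
Thus \eqref{eq:dio} is necessary and sufficient for the conclusion of \textup{(a)}.
\end{thm}

The first factor in (a) equals $1$ unless $x_0$ lies in the countable orbit of $x$. The factor $\omega(q)$ cannot be omitted from \eqref{eq:dio}, see Remark \ref{rem:omega}.

\subsection{Shortest vectors of unimodular lattices}\label{ss:lattice}
Let $G=\SL(d,\R)$, let $\TX=G/\SL(d,\Z)$ be the space of unimodular lattices with its Haar probability measure, and assume that $\overline{G_\mu}$ is not amenable. Put
\[
\Delta(\Lambda)=-\log\min_{0\neq v\in\Lambda}\|v\|,\qquad u_n=r+\frac1d\log n,\qquad w=\frac{V_d}{2\zeta(d)} .
\]

\begin{thm}\label{thm:lattice}
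The number $\theta=\EE\big(1-\sup_{j\ge1}\|S_j\xi\|^{-d}\big)_+$ lies in $(0,1)$, and
\[
\lim_{n\to\infty}\PP(M_n\le u_n)=\exp\big(-\theta we^{-dr}\big)\qquad(r\in\R).
\]
The same limit holds under $\PP_x$ for almost every $x$.
\end{thm}

Theorem 1.3 of \cite{K} gives upper and lower bounds for the sparse walk $(X_{aj})_{j\geq0}$, the lower one being $\exp(-we^{-dr})$. Our proof also applies to $\mu^{*a}$. So the sparse limit exists for each $a$, and it never equals that lower bound.

\subsection{Maximal excursions}\label{ss:cusp}
Let $G$ be a connected non-compact simple Lie group with finite center, $\Gamma$ a non-uniform lattice, and $\TX=G/\Gamma$ with its Haar probability measure. Assume that $\overline{G_\mu}$ is not amenable. Let $\dd$ be induced by a right invariant Riemannian metric on $G$ which is also left invariant under a maximal compact subgroup $K$. Fix $x_0\in\TX$ and put $\Delta(x)=\dd(x,x_0)$.

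\begin{thm}\label{thm:cusp}
There are $k,w>0$ with $m(\Delta>t)\sim we^{-kt}$ as $t\to\infty$. Moreover there is $\theta\in(0,1)$ such that, for $u_n=r+\frac1k\log n$,
\[
\lim_{n\to\infty}\PP(M_n\le u_n)=\exp\big(-\theta we^{-kr}\big)\qquad(r\in\R).
\]
The same limit holds under $\PP_x$ for almost every $x$.
\end{thm}

This replaces the bounds of \cite[Theorem 1.6]{K}. The first assertion sharpens the estimate $m(\Delta>t)\asymp e^{-kt}$ of \cite{KM}. It is the property called $k$-SDL in \cite{K}, which was not available there for the distance function.

\begin{thm}\label{thm:start}
In the setting of Theorem \ref{thm:lattice} or \ref{thm:cusp}, suppose that $\mu$ has compact support and that $\mathrm{Ad}\,G_\mu$ is Zariski dense in $\mathrm{Ad}\,G$. Then the limit law holds under $\PP_x$ for all $x$ outside a set of Hausdorff dimension zero.

It holds for every $x$ if, in addition, $\Gamma$ is arithmetic, $\mu$ is finitely supported, $\mathrm{Ad}\,G_\mu$ and $\mathrm{Ad}\,\Gamma$ have algebraic entries in a common basis, and $G_\mu$ has no finite orbit in $\TX$.
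\end{thm}

On $G/\Gamma$ we do not obtain a necessary and sufficient condition like \eqref{eq:dio}.

\subsection{Structure of the paper}
Section \ref{sec:evt} contains two probabilistic lemmas. Section \ref{sec:general} derives the limit law from a spectral gap and a regularity property of $\Delta$, and transfers it to other initial distributions. In Section \ref{sec:proofs} we check regularity in the three settings and prove the theorems. Theorem \ref{thm:sharp} needs the most work and comes last.

\section{General extreme value theory}\label{sec:evt}

We use the classical blocking method \cite{LLR} together with O'Brien's idea \cite{OB} of counting a cluster by its last member. We need versions that do not assume stationarity. The events, chains, sets and time intervals in this section may depend on $n$, which tends to infinity along any sequence.

\begin{lemma}\label{lem:one}
Let $\lambda\in(0,1)$ be fixed, and let $E_0,E_1,\dots$ be events such that, uniformly in $0\le i<j$,
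\[
P(E_i)\ll n^{-1},\qquad P(E_i\cap E_j)\ll n^{-1}(n^{-1}+\lambda^{j-i}).
\]
Suppose that for each fixed $L$ we have $nP\big(E_i\setminus(E_{i+1}\cup\dots\cup E_{i+L})\big)\to\tau_L$ uniformly in $i$, and let $\tau=\lim_L\tau_L$. If $b\to\infty$ and $b=o(n)$, then
\[
P(E_0\cup\dots\cup E_{b-1})=(\tau+o(1))\,b/n .
\]
\end{lemma}

\begin{proof}
The left side equals $\sum_{i<b}P(E_i\setminus\bigcup_{i<j<b}E_j)$. The last $L$ terms contribute $O(L/n)$. In each other term, restricting the union to $j\le i+L$ causes an error $O(n^{-1}(b/n+\lambda^L))$. The sum is therefore $(\tau_L+O(\lambda^L)+o(1))b/n$. Now let $L\to\infty$.
\end{proof}

\begin{lemma}\label{lem:many}
Let $(Y_j)$ be a time-homogeneous Markov chain for a filtration $(\FF_j)$, and let $B$ be a set of states. Let $0\le s\le t\le n$, $\ell=o(b)$ and $b=o(n)$, and put
\[
f(y)=P_y(Y_j\in B\text{ for some }\ell\le j<\ell+b).
\]
Suppose that for a constant $\tau\geq0$, uniformly in $s\le j<t$,
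\[
P(Y_j\in B)\ll n^{-1},\qquad E\,|f(Y_j)-\tau b/n|=o(b/n).
\]
Then, uniformly in $F\in\FF_s$,
\[
P\big(F\cap\{Y_j\notin B\text{ for }s\le j<t\}\big)=P(F)e^{-\tau(t-s)/n}+o(1).
\]
\end{lemma}

\begin{proof}
Let $N=\lfloor(t-s)/(\ell+b)\rfloor$ and $t_i=s+i(\ell+b)$. Let $F_i\in\FF_{t_i}$ be the event that $F$ occurs and that $B$ is not visited during $[t_a+\ell,t_{a+1})$ for any $a<i$. The Markov property gives
\[
P(F_{i+1})=E\big[\one_{F_i}(1-f(Y_{t_i}))\big]=(1-\tau b/n)P(F_i)+o(b/n)\qquad(i<N).
\]
Hence $P(F_N)=P(F)e^{-\tau(t-s)/n}+o(1)$. The event $F_N$ ignores only $o(n)$ times in $[s,t)$, and a visit at one of these has probability $o(1)$.
\end{proof}

\section{Limit laws for random walks in a general setting}\label{sec:general}

\subsection{Notation and setup}
Let $\FF_j=\sigma(X_0,g_1,\dots,g_j)$ and $U_t=\{\Delta>t\}$. The averaging operator is $Af(x)=\int f(gx)\,d\mu(g)$. We say that it has a \emph{spectral gap} if, for some $c_0>0$ and $\lambda\in(0,1)$,
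\begin{equation}\label{eq:gap}
\Big\|A^jf-\int f\,dm\Big\|_2\le c_0\lambda^j\|f\|_2\qquad(f\in L^2(m),\ j\ge1).
\end{equation}
As in \cite[Section 4]{K}, this holds in all three settings. On $G/\Gamma$ it follows from the non-amenability of $\overline{G_\mu}$, by Shalom \cite[Theorem C]{Sh}. On the torus, Bekka and Guivarc'h \cite[Theorem 5]{BG} show that under our assumption $G_\mu$ has no almost invariant vectors in $L^2_0(\T^d)=\ell^2(\Z^d\setminus\{0\})$. If $A$ had spectral radius $1$ on this space, it would have approximate eigenvectors with an eigenvalue of modulus one. By uniform convexity their coordinatewise absolute values would be almost invariant. So \eqref{eq:gap} holds on the torus too.

\begin{defn}
Let $k>0$. We call $\Delta$ \emph{$k$-regular} if the limit
\[
\kappa(\Phi)=\lim_{t\to\infty}e^{kt}\,m\Big(\bigcup_{g\in\Phi}g^{-1}U_t\Big)
\]
exists for every finite $\Phi\subset G$, and $w:=\kappa(\{e\})$ lies in $(0,\infty)$.
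\end{defn}

For the rest of this section we assume \eqref{eq:gap} and that $\Delta$ is $k$-regular. By dominated convergence,
\begin{equation}\label{eq:theta}
\theta_L:=\lim_{t\to\infty}\PP(X_1,\dots,X_L\notin U_t\mid X_0\in U_t)
=\frac1w\EE\big[\kappa(\{S_0,\dots,S_L\})-\kappa(\{S_1,\dots,S_L\})\big].
\end{equation}
These numbers decrease with $L$. We set
\[
\theta=\lim_{L\to\infty}\theta_L,\qquad u_n=r+\tfrac1k\log n,\qquad\tau=\theta we^{-kr}.
\]

\subsection{The limiting distribution of $M_n$}

\begin{thm}\label{thm:general}
We have $\theta\ge(1+2c_0\lambda/(1-\lambda))^{-1}$, and $\PP(M_n\le u_n)\to e^{-\tau}$ for all $r$. The same limit holds under $\PP_x$ for $m$-almost every $x$.
\end{thm}

We begin with two lemmas.

\begin{lemma}\label{lem:block}
If $b\to\infty$, $b=o(n)$ and $v_n=u_n+o(1)$, then $\PP(M_b>v_n)=(\tau+o(1))b/n$.
\end{lemma}

\begin{proof}
Put $B=U_{v_n}$ and $p=m(B)$, so that $np\to we^{-kr}$. As in \cite{K}, \eqref{eq:gap} and the Cauchy--Schwarz inequality give
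\begin{equation}\label{eq:pair}
\PP(X_i\in B,\ X_j\in B)=\langle\one_B,A^{j-i}\one_B\rangle\le p^2+c_0\lambda^{j-i}p\qquad(i<j).
\end{equation}
By stationarity and \eqref{eq:theta}, Lemma \ref{lem:one} applies with $\tau_L=\theta_Lwe^{-kr}$.
\end{proof}

\begin{lemma}\label{lem:initial}
Put $\varphi_n(x)=\PP_x\big(\Delta(X_j)\le u_n\text{ for }\lfloor\sqrt n\rfloor\le j<n\big)$. Suppose that all $\Delta(X_j)$ are finite $\PP_\nu$-almost surely and that $\sum_{j\ge1}\PP_\nu(\Delta(X_j)>\frac3{2k}\log j)<\infty$. Then $\PP_x(M_n\le u_n)-\varphi_n(x)\to0$ for $\nu$-almost every $x$.
\end{lemma}

\begin{proof}
By Borel--Cantelli and Fubini, for $\nu$-almost every $x$ we have $M_{\lfloor\sqrt n\rfloor}\le\frac3{4k}\log n+O(1)$ almost surely under $\PP_x$. Thus $\PP_x(M_{\lfloor\sqrt n\rfloor}>u_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $\ell=\lceil\log^2n\rceil$, $b=\lceil\log^3n\rceil$ and $B=U_{u_n}$. The function $f$ of Lemma \ref{lem:many} is $A^\ell h$, where $h(y)=\PP_y(M_b>u_n)$. By \eqref{eq:gap} and Lemma \ref{lem:block}, $\|f-\tau b/n\|_1=o(b/n)$. Lemma \ref{lem:many} now gives $\PP(M_n\le u_n)\to e^{-\tau}$, and also $\int\varphi_n\,dm\to e^{-\tau}$.

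By \eqref{eq:gap}, $\|\varphi_n-\int\varphi_n\,dm\|_2\le c_0\lambda^{\lfloor\sqrt n\rfloor}$. This is summable, so $\varphi_n\to e^{-\tau}$ almost everywhere. Lemma \ref{lem:initial} with $\nu=m$ gives the limit under $\PP_x$ for almost every $x$ and all rational $r$. Monotonicity extends it to all $r$.

Finally, let $Z$ count the visits to $B$ before time $b$, and let $p=m(B)$. By \eqref{eq:pair},
\[
\PP(Z>0)\ge\frac{(\EE Z)^2}{\EE Z^2}\ge\frac{bp}{1+bp+2c_0\lambda/(1-\lambda)} .
\]
The left side is $(\theta+o(1))bp$ by Lemma \ref{lem:block}, and $bp\to0$. This proves the bound on $\theta$.
\end{proof}

\subsection{Changing the initial distribution}
Now let $\TX$ be one of our three spaces and let $\supp\mu$ be compact. We give the space of lattices a metric as in Subsection \ref{ss:cusp}. Fix $\gamma>0$ such that every $g\in\supp\mu$ acts as an $e^\gamma$-Lipschitz map. For a probability measure $\nu$ put
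\[
W(\nu)=\sup\big\{|\nu(f)-m(f)|:\|f\|_\infty+\mathrm{Lip}(f)\le1\big\}.
\]

\begin{lemma}\label{lem:transfer}
Let $\nu$ and $s\le n$ depend on $n$, and suppose that $W(\mu^{*j}*\nu)\ll\exp(-\log^4n)$ for $s\le j<n$. Then, uniformly in $F\in\FF_s$,
\[
\PP_\nu\big(F\cap\{\Delta(X_j)\le u_n\text{ for }s\le j<n\}\big)=\PP_\nu(F)e^{-\tau(n-s)/n}+o(1).
\]
\end{lemma}

\begin{proof}
In each setting either $\Delta$ or $e^{-\Delta}$ is Lipschitz. Hence there are functions $\psi^\pm$ with Lipschitz constant $O(n^2)$ and
\[
\one_{U_{u_n+1/n}}\le\psi^-\le\one_{U_{u_n}}\le\psi^+\le\one_{U_{u_n-1/n}} .
\]
Testing against $\psi^+$ gives $\PP_\nu(X_j\in U_{u_n})\ll1/n$ for $s\le j<n$.

Keep $\ell$, $b$ and $f$ from the last proof, and put $f^\pm(y)=\EE\max_{\ell\le j<\ell+b}\psi^\pm(S_jy)$. Then $f^-\le f\le f^+$, so
\[
|f-\tau b/n|\le|f^--\tau b/n|+|f^+-\tau b/n| .
\]
As before, \eqref{eq:gap} and Lemma \ref{lem:block} show that the right side has $m$-integral $o(b/n)$. Its Lipschitz constant is $O(n^2e^{\gamma(\ell+b)})=\exp(O(\log^3n))$. Therefore its integral against $\mu^{*j}*\nu$ is also $o(b/n)$, and Lemma \ref{lem:many} applies.
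\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Shortest vectors}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Let $\Omega\subset\R^d$ be a bounded symmetric Borel set, and let $N(\Lambda)$ count the pairs $\pm v$ of primitive vectors of $\Lambda$ in $\eps\Omega$. Siegel's mean value formula gives $\int N\,dm=\eps^d\vol(\Omega)/2\zeta(d)$.

By \cite[Proposition 7.1]{KM}, $m(\Delta>t)\sim we^{-dt}$. When $\Omega$ is a ball, this says that $\int(N-1)_+\,dm=o(\eps^d)$ as $\eps\to0$. Since $(N-1)_+$ increases with $\Omega$, the same is true for every $\Omega$. Hence
\[
m(N\ge1)=\eps^d\big(\vol(\Omega)/2\zeta(d)+o(1)\big).
\]
Taking $\Omega=\bigcup_{g\in\Phi}g^{-1}D$ shows that $\Delta$ is $d$-regular, with $\kappa(\Phi)=\vol(\Omega)/2\zeta(d)$.

By \eqref{eq:theta}, $\theta$ is the probability that a uniform point $v\in D$ satisfies $S_jv\notin D$ for all $j\ge1$. Write $v=\|v\|\xi$. The condition becomes $\|v\|^d\ge\sup_{j\ge1}\|S_j\xi\|^{-d}$, and $\|v\|^d$ is uniform on $[0,1]$ and independent of $\xi$. This gives the stated formula. The supremum is positive, so $\theta<1$. The rest is Theorem \ref{thm:general}.
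\end{proof}

\subsection{Maximal excursions}

\subsubsection{The metric}
Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. For our metric, the orthogonal complement of $\mathfrak k$ is the graph of a $K$-equivariant linear map $\phi:\mathfrak p\to\mathfrak k$. The norm $|Y|=\|Y+\phi Y\|$ on $\mathfrak p$ defines the quotient metric on $K\backslash G$. For the usual metrics $\phi=0$. In general,
\begin{equation}\label{eq:central}
\phi H\text{ is fixed by the centralizer }Z_G(H),\text{ for every }H\in\mathfrak p .
\end{equation}
Indeed, $\mathfrak p$ is irreducible under $K$, so we may assume that $\phi$ is injective. From $\phi([\phi Y,Y])=[\phi Y,\phi Y]=0$ we get $[\phi Y,Y]=0$. Applying this to the regular elements of a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ shows that $\phi\mathfrak a$ commutes with $\mathfrak a$. So $\phi H$ commutes with every $Y\in\mathfrak p$ that commutes with $H$. It is also fixed by $Z_K(H)$, by equivariance. The Cartan decomposition of $Z_G(H)$ now gives \eqref{eq:central}.

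\subsubsection{Reduction theory}
We use the following known description of $\TX$. There is a finite family of parabolic subgroups $P$, including $G$. Each comes with a simplicial cone $\mathfrak a_P^+$ spanning an abelian subspace of $\mathfrak p$, a linear form $\rho_P$ which is positive on $\mathfrak a_P^+\setminus\{0\}$, and a non-zero finite measure $\sigma_P$ with compact support in $P$. The cone is $\{0\}$ only for $P=G$, and the following hold.
\begin{enumerate}
\item[(R1)] For every Borel function $f\ge0$,
\[
\int f\,dm=\sum_P\int_K\int_{\mathfrak a_P^+}\int_Pf(he^{-Y}p\Gamma)\,e^{-\rho_P(Y)}\,d\sigma_P(p)\,dY\,dh .
\]
\item[(R2)] $\Delta(he^{-Y}p\Gamma)=|Y|+O(1)$, uniformly in $h\in K$, $Y\in\mathfrak a_P^+$ and $p\in\supp\sigma_P$.
\item[(R3)] Let $H$ span an edge of $\mathfrak a_P^+$, and let $N_H=\{g:e^{-sH}ge^{sH}\to e\text{ as }s\to\infty\}$. Then $P\subset Z_G(H)N_H$, and $N_H\cap\Gamma$ is cocompact in $N_H$.
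\end{enumerate}

In real rank one this is the cusp decomposition of Garland and Raghunathan \cite{GR}. In higher rank $\Gamma$ is arithmetic by Margulis' theorem. Then the $P$ are rational parabolic subgroups, $\mathfrak a_P^+$ is the positive chamber of the rational split component, and $\rho_P$ is the sum of the roots in the unipotent radical. Formula (R1) is the disjoint decomposition of $K\backslash G/\Gamma$ given by precise reduction theory (\cite{Sap}, \cite[Section III.2]{BJ}), written in horospherical coordinates and averaged over $K$. The translations of the chambers are absorbed in $\sigma_P$. Estimate (R2) follows from Siegel's conjecture, proved by Ji \cite{Ji} and Leuzinger \cite{Leu}. In (R3), $Z_G(H)N_H$ is a maximal rational parabolic subgroup. Torsion causes no difficulty: one works with a neat subgroup of finite index and pushes forward, which changes $\Delta$ by a bounded amount.

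Normalize all edge vectors by $|H|=1$. Let $k$ be the least value of $\rho_P(H)$ over all $P$ and all edges $H$ of $\mathfrak a_P^+$.

\begin{lemma}\label{lem:busemann}
Let $H$ be an edge vector of $\mathfrak a_P^+$ and put $a_s=\exp(-s(H+\phi H))$. For $g\in G$, $Y'\in\mathfrak a_P^+$ and $p\in\supp\sigma_P$, the limit
\[
\beta(g,Y',p)=\lim_{s\to\infty}\big(\Delta(ga_se^{-Y'}p\Gamma)-s\big)
\]
exists and is finite.
\end{lemma}

\begin{proof}
We have $G=KZ_G(H)N_H$. The group $Z_G(H)$ normalizes $N_H$, and $a_s$ is central in it by \eqref{eq:central}. Using (R3) we can therefore write
\[
ga_se^{-Y'}p\Gamma=ha_szn_s\Gamma,
\]
where $h\in K$ and $z\in Z_G(H)$ do not depend on $s$, and $n_s$ stays in a compact subset of $N_H$. The distance from this point to $ha_sz\Gamma$ is at most the distance in $G$ from $a_szn_sz^{-1}a_s^{-1}$ to $e$, which tends to $0$.

The curve $s\mapsto ha_sz$ has unit speed, so $\Delta(ha_sz\Gamma)-s$ is non-increasing. Thus the limit exists in $[-\infty,\infty)$. It is finite by (R2), because
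\begin{equation}\label{eq:shift}
|\Delta(gx)-\Delta(x)|\le\dd_G(g,e)\qquad(x\in\TX).
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
We show that $\Delta$ is $k$-regular. Fix a non-empty finite set $\Phi\subset G$, put $\Delta_\Phi(x)=\max_{g\in\Phi}\Delta(gx)$, and compute $e^{kt}m(\Delta_\Phi>t)$ by (R1). The term $P=G$ vanishes for large $t$.

For $P\ne G$, split the cone according to which coordinate in the basis of edge vectors is largest. On one such piece write
\[
Y=sH+Y',\qquad Y'=\sum_iy_iH_i,\qquad0\le y_i\le s,\qquad y=\sum_iy_i,
\]
where the $H_i$ are the edge vectors other than $H$. Distinct unit vectors have inner product less than $1$, so $(s+y)^2-|Y|^2\gg sy$. Also $s+y+|Y|\ll s$. Hence, for some $\eta>0$,
\[
|Y|\le s+(1-\eta)y,\qquad\text{while}\qquad\rho_P(Y)\ge k(s+y).
\]
Replace $h$ by $he^{-s\phi H}$ in the integral over $K$, and substitute $s=t+u$. Up to a constant Jacobian, the piece contributes the integral in $(h,Y',p,u)$ of
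\[
\one\{Y\text{ lies in the piece}\}\ \one\{\Delta_\Phi(ha_{t+u}e^{-Y'}p\Gamma)>t\}\ e^{kt-\rho_P(Y)} .
\]
By (R2) and \eqref{eq:shift}, this is at most $\one\{u+(1-\eta)y>-C\}e^{-k(u+y)}$, with $C$ independent of $t$. The majorant is integrable, since its integral in $u$ is $O(e^{-k\eta y})$.

If $\rho_P(H)>k$, the integrand tends to $0$. If $\rho_P(H)=k$, Lemma \ref{lem:busemann} shows that it tends almost everywhere to
\[
\one\Big\{u+\max_{g\in\Phi}\beta(gh,Y',p)>0\Big\}\,e^{-ku-\rho_P(Y')},
\]
which has positive integral. By dominated convergence, $\kappa(\Phi)$ exists and lies in $(0,\infty)$.

Theorem \ref{thm:general} now gives everything except $\theta<1$. By \eqref{eq:shift}, $U_t\cap g^{-1}U_t$ contains $U_{t+\dd_G(g,e)}$. So $\theta\le\theta_1\le1-\int e^{-k\dd_G(g,e)}d\mu(g)<1$.
\end{proof}

\subsection{Fixed starting points on $G/\Gamma$}
We quote two results of B\'enard and He. Under the first set of hypotheses of Theorem \ref{thm:start}, \cite[Theorem 1.2]{BH} gives, for each $\alpha\in(0,1]$, a constant $c>0$ with the following property for all large $j$. If a probability measure $\nu$ gives mass at most $\rho^\alpha$ to every ball of radius $\rho\in[e^{-j},e^{-cj}]$, then
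\begin{equation}\label{eq:BH}
W(\mu^{*j}*\nu)\le e^{-cj}+2\nu\{\mathrm{inj}\le e^{-cj}\},
\end{equation}
where $\mathrm{inj}$ is the injectivity radius. Under the additional hypotheses, $W(\mu^{*j}*\delta_x)$ decays exponentially in $j$ for every $x$, by \cite[Theorem 1.3]{BH}.

\begin{proof}[Proof of Theorem \ref{thm:start}]
Since $\Delta$ is Lipschitz, $\PP_\nu(\Delta(X_j)>t)\ll e^{-kt}+W(\mu^{*j}*\nu)$. So Lemma \ref{lem:initial} applies whenever $W(\mu^{*j}*\nu)$ decays exponentially. The second assertion follows from this and Lemma \ref{lem:transfer}, with $\nu=\delta_x$ and $s=\lfloor\sqrt n\rfloor$.

For the first assertion, suppose that the exceptional set, which is Borel, has positive dimension. By Frostman's lemma it carries a compactly supported probability measure $\nu$ with $\nu(B(y,\rho))\ll\rho^{2\alpha}$ for some $\alpha\in(0,1]$. By \eqref{eq:BH}, for large $j$ we have $W(\mu^{*j}*\nu')\le e^{-cj}$ for every probability measure $\nu'\le j^5\nu$.

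Fix $r$ and $\delta>0$, and let $E_n^\pm=\{x:\pm(\varphi_n(x)-e^{-\tau})>\delta\}$. Suppose that $\nu(E_n^+)\ge n^{-2}$ for infinitely many $n$. Along these $n$, Lemma \ref{lem:transfer} applies to $\nu'=\nu(\,\cdot\mid E_n^+)$ with $s=\lfloor\sqrt n\rfloor$. It gives $\int\varphi_n\,d\nu'\to e^{-\tau}$, contrary to the definition of $E_n^+$. The same argument applies to $E_n^-$.

By Borel--Cantelli, $\varphi_n\to e^{-\tau}$ holds $\nu$-almost everywhere. Lemma \ref{lem:initial} and monotonicity in $r$ then show that $\nu$-almost no point is exceptional, a contradiction.
\end{proof}

\subsection{Closest returns on the torus}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
With $\eps=e^{-t}$ we have $g^{-1}U_t=g^{-1}x_0+\eps g^{-1}D$. For $g$ in a finite set $\Phi$ and small $\eps$, these ellipsoids are disjoint unless they have the same center. The measure of their union is thus a constant times $\eps^d$, and $\Delta$ is $d$-regular with $w=V_d$.

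Similarly, for fixed $g_1,\dots,g_L$ and small $\eps$,
\begin{equation}\label{eq:local}
U_t\setminus\bigcup_{j=1}^LS_j^{-1}U_t=x_0+\eps\Omega_L,\qquad
\Omega_L=D\setminus\bigcup_{1\le j\le L,\ S_jx_0=x_0}S_j^{-1}D .
\end{equation}
So $\theta_L=\EE\vol(\Omega_L)/V_d$. Polar coordinates give $\theta=\theta(x_0)$, as in the proof of Theorem \ref{thm:lattice}. Now apply Theorem \ref{thm:general}.
\end{proof}

\subsection{Fixed starting points on the torus}
From now on $\mu$ is as in Theorem \ref{thm:sharp}. Write $\Sigma=\supp\mu$. By the theorems of Furstenberg--Kesten and Furstenberg, $\frac1j\log\|S_j\|$ converges almost surely to a constant $\chi>0$.

A walk that starts very near a rational point first follows the finite orbit of that point, and later equidistributes in the torus. We show that under \eqref{eq:dio} the target is hit at the same rate in both phases, and that the remaining times are negligible.

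\subsubsection{Away from rational points}
Let $0<\chi'<\chi$. By \cite[Theorem A]{BFLM} (see also \cite[Theorem 1.2]{HS}) there is a constant $C$ with the following property. Let $a\in\Z^d\setminus\{0\}$, $0<t<\frac12$ and $j\ge C\log(\|a\|/t)$. If $|\widehat{\mu^{*j}*\delta_y}(a)|\ge t$, then $y$ is within $e^{-\chi'j}$ of a point of order at most $(\|a\|/t)^C$.

\begin{lemma}\label{lem:BFLM}
There is $c=c(\mu,\chi')>0$ such that, if $Q\ge1$, $j\ge\log Q$ and no point of order at most $Q$ is within $e^{-\chi'j}$ of $y$, then
\[
W(\mu^{*j}*\delta_y)\ll Q^{-2c},\qquad\PP_y(X_j\in B(x_0,\eps))\ll\eps^d+Q^{-c}\quad(\eps>0).
\]
\end{lemma}

\begin{proof}
We may assume that $Q$ is large. With $t=Q^{-1/2C}$, all Fourier coefficients with $0<\|a\|\le1/t$ have modulus less than $t$. Approximating a Lipschitz function by its Fej\'er mean of degree $N=\lfloor t^{-1/2d}\rfloor$ gives $W\ll N^{-1}\log N+N^dt$. This is the first bound. For the second, majorize the ball by a $Q^c$-Lipschitz function vanishing outside $B(x_0,\eps+Q^{-c})$.
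\end{proof}

\subsubsection{The walk on rational points}
Let $H$ be a Zariski dense subgroup of $\SL(d,\Z)$ with a fixed finite symmetric generating set. Bourgain and Varj\'u \cite[Theorem 1]{BV} proved that the Cayley graphs of its reductions modulo $q$, for all $q$, form a family of expanders. By strong approximation \cite{We} there is also a $q_0$ such that, modulo every $q$, the image of $H$ contains the image of the principal congruence subgroup $\Gamma(q_0)$.

\begin{lemma}\label{lem:BV}
There are $q_0$ and $\lambda_*\in(0,1)$ such that, uniformly in $q$, $j$ and $f\in\ell^2(R_q)$,
\[
\|A^j(f-\Pi f)\|_{\ell^2}\ll\lambda_*^j\|f\|_{\ell^2},
\]
where $\Pi$ denotes averaging over the orbits of $\Gamma(q_0)$ in $R_q$.
\end{lemma}

\begin{proof}
Let $H_i$ be generated by the elements $gh^{-1}$ with $g,h\in\Sigma^i$. Then $H_{i+1}$ contains $H_i$ and its conjugates $gH_ig^{-1}$ for $g\in\Sigma$. So the identity components of the Zariski closures of the $H_i$ stabilize at a normal subgroup of $\SL_d$. Suppose this subgroup is trivial. Then the $H_i$ are finite subgroups of $\SL(d,\Z)$, so they have bounded order, and they stabilize at a finite normal subgroup of $\SL_d$. That subgroup is central, which makes $G_\mu$ abelian, a contradiction.

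Hence some $H=H_i$ is Zariski dense. Take the corresponding $q_0$. The space $\ker\Pi$ is orthogonal to the $H$-invariant functions, and it is $A$-invariant because $\Gamma(q_0)$ is normal. For $f\in\ker\Pi$, expansion gives
\[
\|f\|^2-\|A^if\|^2=\frac12\sum_{g,h}\mu^{*i}(g)\mu^{*i}(h)\,\|f\circ(gh^{-1})-f\|^2\gg\|f\|^2
\]
uniformly in $q$. The lemma follows by iteration.
\end{proof}

Put $q_1=\gcd(q,q_0)$. The image of $\Gamma(q_0)$ in $\SL(d,\Z/q\Z)$ is the kernel of reduction modulo $q_1$. Working one prime power at a time, we see that its orbits in $R_q$ are the sets
\[
\{a/q:\ a\in\Z^d,\ \gcd(a,q)=1,\ a\equiv a_0\bmod q_1\}.
\]
Each has $(q/q_1)^d\prod(1-p^{-d})\asymp q^d$ elements, the product being over the primes $p\mid q$ with $p\nmid q_1$.

Call a probability measure on $R_q$ \emph{flat} if it is constant on these orbits. The atoms of a flat measure are $O(q^{-d})$, and convolution by $\mu$ preserves flatness. For $z\in R_q$ the functional $f\mapsto A^j\Pi f(z)$ is a flat measure. So Lemma \ref{lem:BV} gives, for $z,z'\in R_q$,
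\begin{gather}
\text{the law of $S_jz$ is within $O(q^d\lambda_*^j)$ of a flat measure in total variation},\label{eq:flat}\\
\PP(S_jz=z')\ll q^{-d}+\lambda_*^j.\label{eq:atom}
\end{gather}
The next lemma is where $\omega(q)$ enters.

\begin{lemma}\label{lem:sieve}
Let $\Omega\subset\R^d$ be bounded, with boundary of measure zero. If $q\geq2$, $\eps\to0$ and $(q\eps)^d/\omega(q)\to\infty$, then $\sigma(x_0+\eps\Omega)=(\vol\Omega+o(1))\eps^d$ uniformly over flat measures $\sigma$ on $R_q$.
\end{lemma}

\begin{proof}
It suffices to treat the uniform measure on one orbit. Put $\rho=q\eps$, so that $\rho\to\infty$. We must count the integer points $a$ in a translate of $\rho\Omega$ such that $a\equiv a_0\bmod q_1$, and $a\not\equiv0\bmod p$ for each prime $p\mid q$ with $p\nmid q_1$.

Fix $N$. The congruence modulo $q_1$ and the conditions with $p\le N$ have period at most $q_0N!$. The number of points satisfying them is therefore
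\[
\rho^d\Big(q_1^{-d}\vol(\Omega)\prod_{p\mid q,\ p\nmid q_1,\ p\le N}(1-p^{-d})+o(1)\Big).
\]
Each remaining prime removes $O(\rho^dp^{-d}+1)$ points, which makes $O(\rho^d/N+\omega(q))$ in total. Divide by the size of the orbit, use $\omega(q)=o(\rho^d)$, and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $z\in R_q$, where $2\le q\le\exp(\log^5n)$ and $n\,\omega(q)=o(q^d)$. Let $\log^6n\le s\le t\le n$. Then, uniformly over events $F$ determined by $g_1,\dots,g_s$,
\[
\PP\big(F\cap\{\Delta(S_jz)\le u_n\text{ for }s\le j<t\}\big)=\PP(F)e^{-\tau(t-s)/n}+o(1).
\]
\end{lemma}

\begin{proof}
Put $\eps=e^{-u_n}$, $B=B(x_0,\eps)$, $\ell=\lceil\log^6n\rceil$ and $b=\lceil\log^7n\rceil$. Let $\sigma$ be flat on $R_q$, so that under $\PP_\sigma$ every $X_i$ has a flat law. The ball $B$ contains $O(q^d/n)$ points of $R_q$. Hence $\PP_\sigma(X_i\in B)\ll1/n$ and $\Pi\one_B\ll1/n$. For $i<j$, Lemma \ref{lem:BV} gives
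\[
\PP_\sigma(X_i\in B,\ X_j\in B)\ll q^{-d}\langle\one_B,A^{j-i}\one_B\rangle_{\ell^2(R_q)}\ll n^{-1}(n^{-1}+\lambda_*^{j-i}).
\]
For fixed $L$ there are finitely many sets $\Omega_L$ in \eqref{eq:local}, and Lemma \ref{lem:sieve} applies to each. Thus
\[
n\,\PP_\sigma(X_i\in B,\ X_{i+1},\dots,X_{i+L}\notin B)\to\theta_LV_de^{-dr}
\]
uniformly in $i$ and $\sigma$. By Lemma \ref{lem:one}, $\PP_\sigma(M_b>u_n)=(\tau+o(1))b/n$ uniformly in $\sigma$.

Since $q^d\lambda_*^\ell=o(1/n)$, \eqref{eq:flat} shows that the function $f$ of Lemma \ref{lem:many} equals $(\tau+o(1))b/n$ uniformly on $R_q$. It also shows that $\PP(S_jz\in B)\ll1/n$ for $j\ge s$. Apply Lemma \ref{lem:many} to $Y_j=S_jz$.
\end{proof}

\subsubsection{The remaining times}
In the next three lemmas, $c$ is the constant of Lemma \ref{lem:BFLM} for $\chi'=\chi/2$. The first one controls the period in which the walk leaves a finite orbit.

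\begin{lemma}\label{lem:window}
Let $q$ be large, $\ell=\lceil\log^2q\rceil$, $z\in R_q$ and $\dd(x,z)<e^{-\ell^2}$. For every finite set $J$ of integers $j\ge\ell$ and every $\eps>0$,
\[
\sum_{j\in J}\PP_x(X_j\in B(x_0,\eps))\ll|J|(\eps^d+q^{-d})+\ell^3q^{-c}.
\]
\end{lemma}

\begin{proof}
We may assume that $\eps\ge1/q$. Write $x=z+v$ with $v\in\R^d$ and $\|v\|<e^{-\ell^2}$. Let $T\le\infty$ be the first time at which $\|S_Tv\|\ge e^{-\ell^2}$.

If $j<T+\ell$, then $\|S_jv\|\le e^{\gamma\ell-\ell^2}\le\eps$. So for $j\in J$, \eqref{eq:flat} gives
\[
\PP_x(X_j\in B(x_0,\eps),\ j<T+\ell)\le\PP(S_jz\in B(x_0,2\eps))\ll\eps^d .
\]

On $\{T<\infty\}$, the point $y=X_T$ is at distance between $e^{-\ell^2}$ and $e^{\gamma-\ell^2}$ from $S_Tz\in R_q$. Distinct points of orders $q$ and $q'$ are at least $1/qq'$ apart. Hence every point of order at most $\max(q,q^{d/c})$, other than $S_Tz$, is farther than $e^{-\chi\ell/2}$ from $y$. So Lemma \ref{lem:BFLM} applies to $y$ at time $i$, with $Q=q-1$ if $i\ge\ell$, and with $Q=q^{d/c}$ if $i\ge\ell^3$. It bounds $\PP_y(X_i\in B(x_0,\eps))$ by $O(\eps^d+q^{-c})$ and $O(\eps^d)$ respectively. By the strong Markov property, the expected number of visits at times $j\in J$ with $j\ge T+\ell$ is $O(|J|\eps^d+\ell^3q^{-c})$.
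\end{proof}

\begin{lemma}\label{lem:early}
If $x$ is irrational and satisfies \eqref{eq:dio}, then $\PP_x(X_j\in B(x_0,e^{-j^2}))\ll j^{-2}$.
\end{lemma}

\begin{proof}
Let $j$ be large, and let $\Phi$ be the set of $g\in\Sigma^j$ with $gx\in B(x_0,e^{-j^2})$. Consider the rows $a$ of the matrices $g-h$ with $g,h\in\Phi$. They are integer vectors of size $e^{O(j)}$, and $a\cdot x$ is within $2e^{-j^2}$ of an integer.

If these rows do not span $\R^d$, then all $g\in\Phi$ agree on some $v\in\Z^d\setminus\{0\}$. They then agree on the points $v/N\in\T^d$, whose orders are unbounded. So $\mu^{*j}(\Phi)\ll\lambda_*^j$ by \eqref{eq:atom}.

If the rows span $\R^d$, apply Cramer's rule to $d$ independent ones. We obtain a point $z$ of order $q\le e^{O(j)}$ with $\dd(x,z)\le e^{-j^2+O(j)}$. By \eqref{eq:dio} and irrationality, $q^d\gg j^2$. For $g,h\in\Phi$ we have $\dd(gz,hz)\le e^{-j^2+O(j)}<1/q$, so $gz=hz$. Now \eqref{eq:atom} gives $\mu^{*j}(\Phi)\ll j^{-2}+\lambda_*^j$.
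\end{proof}

\begin{lemma}\label{lem:short}
Let $x$ be irrational and satisfy \eqref{eq:dio}. Uniformly in $j_0\ge1$ and in sets of integers $J\subset[j_0,n)$,
\[
\sum_{j\in J}\PP_x(\Delta(X_j)>u_n)\ll\frac{|J|}n+\frac1{j_0}+o(1)\qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
For large $n$, the times $j\le(\log n)^{1/3}$ contribute $O(1/j_0)$ by Lemma \ref{lem:early}. For $(\log n)^{1/3}<j<n$, say that a point $z$ \emph{obstructs} $j$ if its order is at most $j^{2/c}$ and $\dd(x,z)\le e^{-\chi j/2}$. An unobstructed time contributes $O(n^{-1}+j^{-2})$ by Lemma \ref{lem:BFLM}.

If distinct points obstruct $j$ and $j'\ge j$, then $(j')^{-4/c}\le2e^{-\chi j/2}$, so $\log j'\gg j$. Three distinct obstructing points would thus force $\log\log n\gg(\log n)^{1/3}$. So there are at most two when $n$ is large.

Let $z\in R_q$ be one of them. As $x$ is irrational, $q\to\infty$ with $n$. By \eqref{eq:dio}, the times obstructed by $z$ satisfy
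\[
q^{c/2}\le j\le\frac2\chi\log\frac1{\dd(x,z)}=o(q^d).
\]
Hence Lemma \ref{lem:window} applies to those which lie in $J$, and their total contribution is $O(|J|/n)+o(1)$.
\end{proof}

\subsubsection{Combining the estimates}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Fix $j_0\ge1$ and $\eta\in(0,\frac12)$. Let $F=\{X_j\ne x_0\text{ for all }j<j_0\}$. Since $\Sigma$ is finite, $F=\{M_{j_0}\le u_n\}$ for large $n$.

Put $Q=\exp(\log^5n)$. Among the points of order at most $Q$ choose one, $z\in R_q$, nearest to $x$, and define $T$ by $\dd(x,z)=e^{-\chi T}$. Both $q$ and $T$ tend to infinity with $n$. Let $s=\lceil\eta n\rceil$, and let $t_\pm$ be the point of $[s,n]$ nearest to $\lfloor(1\pm\eta)T\rfloor$. Then $0\le t_+-t_-\le4\eta n+1$.

Let $F'$ be the intersection of $F$ with $\{\Delta(X_j)\le u_n\text{ for }s\le j<t_-\}$. We claim that
\begin{equation}\label{eq:phase1}
\PP_x(F')=\PP_x(F)e^{-\tau(t_--s)/n}+o(1).
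\end{equation}
This is trivial for those $n$ with $t_-=s$. For the others, $(1-\eta)T\ge t_->\eta n$, so \eqref{eq:dio} gives $n\,\omega(q)=o(q^d)$. With probability $1-o(1)$ we have $\|S_j\|\le e^{(1-\eta/2)\chi T}$ for all $j\le(1-\eta)T$. On this event,
\[
\dd(S_jx,S_jz)\le e^{-\eta^2\chi n/2}=o(e^{-u_n})\qquad(j<t_-).
\]
Apply Lemma \ref{lem:rational} with $r\pm\delta$ in place of $r$, and let $\delta\to0$. This proves \eqref{eq:phase1}.

For large $n$, every $j\in[t_+,n)$ exceeds both $(1+\eta/2)T$ and $\log Q$. Lemma \ref{lem:BFLM} with $\chi'=\chi/(1+\eta/2)$ gives $W(\mu^{*j}*\delta_x)\ll\exp(-\log^4n)$ for these $j$. By Lemma \ref{lem:transfer},
\[
\PP_x\big(F'\cap\{\Delta(X_j)\le u_n\text{ for }t_+\le j<n\}\big)=\PP_x(F')e^{-\tau(n-t_+)/n}+o(1).
\]
The times not yet treated form the set $[j_0,s)\cup[t_-,t_+)$, which has $O(\eta n)$ elements. Lemma \ref{lem:short} therefore gives
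\[
\PP_x(M_n\le u_n)=\PP_x(F)e^{-\tau}+O(\eta+1/j_0)+o(1),
\]
where the constant in the $O$-term is independent of $\eta$ and $j_0$. Let $n\to\infty$, and then $\eta\to0$ and $j_0\to\infty$.
\end{proof}

\subsubsection{Necessity of the Diophantine condition}
We make holes in $R_q$ by the Chinese remainder argument familiar from the study of visible lattice points, see \cite{HSt}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
There are $\delta>0$ and an infinite set $\mathcal Q$ of integers $q\ge2$ with $\dd(x,R_q)\le\exp(-\delta q^d/\omega(q))$. For $q\in\mathcal Q$ put
\[
n_q=\Big\lfloor\frac{\delta q^d}{2\gamma\,\omega(q)}\Big\rfloor .
\]
The set $R_q$ is invariant. So up to time $n_q$, every path of the walk stays within $\exp(-\delta q^d/2\omega(q))=o(1/q)$ of $R_q$.

Let $h\ge0$ be the largest integer with $h^d<\omega(q)$. To the vectors $v\in\{1,\dots,h\}^d$ assign distinct prime factors $p_v$ of $q$, leaving out the largest one, and let $N=\prod p_v$. The vectors $a\in\Z^d$ with $a+v\equiv0\bmod p_v$ for all $v$ form a coset of $N\Z^d$. For each such $a$, the open cube $q^{-1}(a+(0,h+1)^d)$ misses $R_q$, and its side is at least $\omega(q)^{1/d}/q$.

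Let $\mathcal H_q$ be the union of the concentric open cubes of half the side. It is $O(N/q)$-dense. The largest prime factor of $q$ is at most $q/N$, so $N\le(q/N)!$, and hence $q/N\to\infty$ as $q\to\infty$. By Baire's theorem, the points $x_0$ lying in $\mathcal H_q$ for infinitely many $q\in\mathcal Q$ form a residual set.

If $x_0\in\mathcal H_q$ and $q\in\mathcal Q$ is large, then every path satisfies
\[
\dd(X_j,x_0)\ge\frac{\omega(q)^{1/d}}{5q}\ge e^{-r}n_q^{-1/d}\qquad(j<n_q),
\]
for an $r$ depending only on $\delta$, $\gamma$ and $d$. Thus $\PP_x(M_{n_q}\le u_{n_q})=1$.
\end{proof}

\begin{remark}\label{rem:omega}
Choose integers $q_i$ with $q_i^2\mid q_{i+1}$, $\omega(q_i)\to\infty$ and $\log q_{i+1}\asymp q_i^d/\omega(q_i)$, and let $x=(\sum_i1/q_i,0,\dots,0)$. The $i$th partial sum has order $q_i$, so \eqref{eq:dio} fails. Any other point of order $q$ is at distance $\gg q^{-3}$ from $x$, as one sees by comparing it with the first partial sum for which $4qq_i\le q_{i+1}$. Hence $\log(1/\dd(x,R_q))=o(q^d)$. This weaker condition is therefore not sufficient in Theorem \ref{thm:sharp}(a).
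\end{remark}

\end{document}
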